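\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title[Reference forms by linear algebra]{Reference forms for signatures of hermitian forms by linear algebra}
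\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astier and Unger removed the sign ambiguity from signatures of hermitian forms over an algebra with involution by means of finitely many reference forms of dimension one. Their existence proof rests on a hermitian Knebusch trace formula. We give a short proof that uses no transfer of forms, and recover the continuity of total signatures and the trace formula in a few lines each.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the normalization of signatures of hermitian forms over a central simple algebra with involution $(A,\s)$, of either kind, over a formally real field $F$. Such signatures, introduced in \cite{BP}, are a priori defined only up to sign at each ordering. Astier and Unger \cite[Theorem~6.4]{AU1} proved that there are finitely many forms $\qf{a_1}_\s,\ldots,\qf{a_s}_\s$ that do not all have signature zero at any ordering, apart from the nil-orderings, where signatures vanish by definition. These \emph{reference forms} can then be used to fix the signs.

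The difficulty is to find a form of nonzero signature at one given ordering. In \cite{AU1} such a form is descended from the real closure to a finite extension of $F$, multiplied by a Pfister form and transferred to $F$. Its signature is computed with a hermitian trace formula, and its dimension is brought back to one by passing to the underlying division algebra and comparing signatures of involutions. We know of no other proof: the later accounts \cite[\S3]{G2} and \cite[\S2.2]{AU3} quote the result from \cite{AU1}. For the extension of the theory to Azumaya algebras, see \cite{AU4,AU5}.

In Section~\ref{sec:local} we find the required form directly among the symmetric elements of $A$. The new idea is to take an $F$-subspace of symmetric elements, of least dimension, whose span over the real closure contains a positive definite element. Every nonzero element $a$ of this subspace is strongly anisotropic, and an eigenspace decomposition then gives an element $y$ such that $\qf{ay}_\s$ has nonzero signature. The argument is the same for the three types of involution. It involves no transfer, no form of dimension greater than one and no reduction to division algebras.

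In Section~\ref{sec:main} a single compactness argument completes the proof of the theorem of Astier and Unger (Theorem~\ref{thm:main}). Sections~\ref{sec:cont} and~\ref{sec:ktf} are not needed for this. They contain short proofs of the other principal results of \cite{AU1}, the continuity of total signatures and the Knebusch trace formula. No result of \cite{AU1} or of its sequels is assumed.

\section{Preliminaries}

\subsection{Ordered Fields}\label{sec:fields}
We refer to \cite[Chapter~3]{Sch} and \cite[Chapter~VIII]{Lam} for this material.

Let $F$ be a formally real field with space of orderings $X_F$. Let $P\in X_F$ and let $\iota:F\to R$ be a real closure at $P$, which we treat as an inclusion. A subscript $R$ denotes extension of scalars from $F$ to $R$. We write $C=R(\sqrt{-1})$ and $\HH=(-1,-1)_R$, and use three classical facts, in which $K/F$ is a finite field extension.
\begin{enumerate}[(a)]
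\item The ordering $P$ extends to $K$ if $\sum_{j=1}^k u_jy_j^2\neq0$ whenever $k\geq1$, $u_j\in F$, $u_j>_P0$ and $y_j\in K^\x$.
\item Pulling back the ordering of $R$ gives a bijection from the set of $F$-embeddings $K\to R$ to the set of orderings of $K$ that extend $P$.
\item The space $X_F$ is compact, and $P\mapsto\sign_Pq$ is locally constant for every quadratic form $q$ over $F$.
\end{enumerate}

\subsection{Algebras with Involution and Nil-Orderings}
Our references for involutions and hermitian forms are \cite[Chapter~I]{BOI} and \cite[Chapter~I]{Knus}.

Throughout, $A$ is a finite-dimensional simple $F$-algebra and $\s$ is an involution on $A$ whose fixed field in the centre $Z(A)$ is $F$. Thus either $Z(A)=F$ and $\s$ is orthogonal or symplectic, or $Z(A)=F(\sqrt d)$ and $\s$ is unitary. Scalar extensions of an involution are denoted by the same letter. Let
\[S=\Sym(A,\s)=\{a\in A\mid\s(a)=a\},\qquad S^\x=S\cap A^\x.\]
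Hermitian forms over $(A,\s)$ are nonsingular and defined on finitely generated right $A$-modules. The \emph{diagonal forms of dimension one} are the forms $\qf a_\s:(x,y)\mapsto\s(x)ay$ on $A$, with $a\in S^\x$.

Put $D=R$, $C$ or $\HH$ according as $\s$ is orthogonal, unitary or symplectic. The integer $\kappa=\dim_RD$ does not depend on $P$. We call $P$ a \emph{nil-ordering} if $A_R$ is not a matrix algebra over $D$, and write $\Nil[A,\s]$ for the set of these orderings. This is the definition of \cite[\S3.2]{AU1}: it says that $A_R$ is a matrix algebra over $\HH$ if $\s$ is orthogonal, that $A_R$ is a matrix algebra over $R$ if $\s$ is symplectic, and that $d>_P0$ if $\s$ is unitary.

\subsection{$M$-Signatures in Matrix Form}\label{sec:sign}
Let $(M,h)$ be a hermitian space over $(A,\s)$. Its $M$-signature at a nil-ordering is zero by definition. For $P\notin\Nil[A,\s]$ one chooses a hermitian Morita equivalence $\M$ from $(A_R,\s)$ to $D$ with its standard involution, and sets
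\[\sign_\iota^\M h=\sign\M(h_R),\]
where the right-hand side is Sylvester's signature. Since $\sign\circ\M$ is an isomorphism from the Witt group $W(A_R,\s)$ to $\Z$, changing $\M$ multiplies all signatures at $P$ by a common factor $\pm1$.

We may therefore compute with the following standard equivalence, cf.\ \cite{LU}. Identify $A_R$ with $M_m(D)$ and let $*$ denote conjugate transposition. As $\s$ and $*$ have the same type, there is an invertible matrix $J=J^*$ such that $\s(x)=J^{-1}x^*J$, by \cite[2.7, 2.18]{BOI}. The module $M_R$ can be identified with the $k\x m$ matrices over $D$ for some $k$, and then
\begin{equation}\label{eq:B}
h_R(x,y)=J^{-1}x^*By,\qquad \sign_\iota^\M h=\sign B,
\end{equation}
where $B$ is an invertible hermitian $k\x k$ matrix. For $h=\qf a_\s$ we have $B=Ja$.

\section{Nonzero Signatures at a Given Ordering}\label{sec:local}

Fix $P\in X_F\sm\Nil[A,\s]$ and keep the notation of Section~\ref{sec:sign}. Let $V=D^m$, so that $A_R=\End_D(V)$. Each $x\in S_R$ defines a possibly singular hermitian form $\beta_x(v,w)=v^*Jxw$ on $V$, and
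\begin{equation}\label{eq:cong}
\beta_{\s(y)xy}(v,w)=\beta_x(yv,yw)\qquad\text{for all }y\in A_R.
\end{equation}
We call $x$ \emph{positive} if $\beta_x$ is positive definite. For example, $J^{-1}\in S_R$ is positive. By \eqref{eq:B}, our task is to find $b\in S^\x$ with $\sign\beta_b\neq0$.

\begin{lemma}\label{lem:aniso}
There exists $a\in S^\x$ that is strongly anisotropic at $P$, in the sense that
\[\sum_{j=1}^k u_j\,\s(y_j)ay_j\neq0\]
whenever $k\geq1$, $u_j\in F$, $u_j>_P0$ and $y_j\in A\sm\{0\}$.
\end{lemma}

\begin{proof}
Choose an $F$-subspace $E\subseteq S$ of least dimension such that $E_R$ contains a positive element $p$. Let $a$ be any nonzero element of $E$, and suppose that a sum as in the statement vanishes. Since $A$ is simple, we can write $1=\sum_i b_iy_1c_i$ with $b_i,c_i\in A$. The $F$-linear map
\[\Psi:S\to S,\qquad \Psi(x)=\sum_{i,j}u_j\,\s(y_jc_i)\,x\,y_jc_i\]
sends $a$ to $0$, so $\dim\Psi(E)<\dim E$. If $v\in V$ is nonzero, then some $y_1c_iv$ is nonzero, and \eqref{eq:cong} gives
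\[\beta_{\Psi_R(p)}(v,v)=\sum_{i,j}u_j\,\beta_p(y_jc_iv,\,y_jc_iv)>0.\]
Thus $\Psi(E)_R$ contains a positive element, contrary to the choice of $E$.

In particular $ay\neq0$ for all $y\neq0$, so $a$ is invertible.
\end{proof}

\begin{theorem}\label{thm:local}
There exists $b\in S^\x$ such that $\sign_\iota^\M\qf b_\s\neq0$.
\end{theorem}

\begin{proof}
Take $a$ as in Lemma~\ref{lem:aniso}. Then $\tau(x)=a^{-1}\s(x)a$ is an involution on $A$, and on $A_R$ it is the adjoint involution of $\beta_a$. Let $L$ be maximal among the commutative $F$-subalgebras of $A$ contained in $\Sym(A,\tau)$. If $x\in\Sym(A,\tau)$ commutes with $L$, then $L[x]$ is another such subalgebra. Hence
\begin{equation}\label{eq:max}
L=\{x\in A\mid \tau(x)=x\text{ and }xy=yx\text{ for all }y\in L\}.
\end{equation}
These conditions are $F$-linear, so they also describe $L_R$ inside $A_R$.

For $y\in L$ we have $ay\in S$ and $\s(y)ay=ay^2$. By Lemma~\ref{lem:aniso}, no nonempty sum $\sum u_jy_j^2$ with $u_j>_P0$ and $y_j\in L\sm\{0\}$ vanishes. So $L$ is reduced, hence a product of fields, and each of these fields has an $F$-embedding into $R$, by (a) and (b) of Section~\ref{sec:fields}. Therefore
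\[L_R\simeq R^r\x C^{\,n-r}\qquad\text{with }r\geq1.\]
Let $e_1,\ldots,e_n$ be the corresponding idempotents and let $\chi_1,\ldots,\chi_r:L\to R$ be the projections to the real factors. The $e_i$ are fixed by $\tau$ and commute with $L$. So, for every $y\in L^\x$, the decomposition $V=\bigoplus_ie_iV$ is orthogonal for the nonsingular form $\beta_{ay}(v,w)=\beta_a(v,yw)$. We compute the signature of $\beta_{ay}$ on each summand.

Case 1: $i>r$. Choose $z\in e_iL_R$ with $z^2=-e_i$. Then $\beta_{ay}(zv,zw)=-\beta_{ay}(v,w)$ for $v,w\in e_iV$, so the signature is zero.

Case 2: $i\leq r$. Here $y$ acts on $e_iV$ as the scalar $\chi_i(y)$. Choose a $\beta_a$-anisotropic $D$-line in $e_iV$, and let $\pi\in A_R$ be the $\beta_a$-orthogonal projection of $V$ onto it. Then $\tau(\pi)=\pi$, and $\pi=e_i\pi e_i$ commutes with $L$. By \eqref{eq:max} we get $\pi\in e_iL_R=Re_i$, so $e_iV$ is this line. Consequently $\beta_a$ has signature $\ve_i\in\{-1,1\}$ on $e_iV$, and $\beta_{ay}$ has signature $\ve_i\sgn\chi_i(y)$ there.

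Adding up, we obtain
\begin{equation}\label{eq:char}
\sign\beta_{ay}=\sum_{i=1}^r\ve_i\sgn\chi_i(y)\qquad\text{for all }y\in L^\x.
\end{equation}
The characters $\sgn\circ\chi_i$ of $L^\x$ are distinct. This is clear for two maps $\chi_i$ that come from different field factors of $L$, and follows from Section~\ref{sec:fields}(b) for two that come from the same factor. Distinct characters are linearly independent by Dedekind's lemma, and $r\geq1$. So \eqref{eq:char} is nonzero for some $y\in L^\x$, and we take $b=ay$.
\end{proof}

\begin{remark}
In the language of \cite{AU2}, Lemma~\ref{lem:aniso} provides a prepositive cone over $P$. The existence of such cones is known, but as a consequence of Theorem~\ref{thm:local}, see \cite[\S2.4]{AU3}. A passage from cones back to nonzero signatures appears in \cite[\S2.5]{AU3}, where it relies on Pfister's local-global principle for hermitian forms. \'Etale subalgebras of symmetric elements are a familiar tool, see \cite{BGT}. The computation leading to \eqref{eq:char} is of the kind used by Hermite and Sylvester to count real roots. Together with Dedekind's lemma it takes the place of the trace formula and the Pfister form in \cite[Theorem~6.1]{AU1}.
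\end{remark}

If $F$ is dense in $R$, then $S$ itself contains a positive element and Theorem~\ref{thm:local} is immediate. The next example, which is not used later, shows that this shortcut is unavailable in general. Symbol algebras are used for related counterexamples in \cite{C}.

\begin{example}
Let $N=\Q(\omega,x)$, where $\omega$ is a primitive cube root of unity and $x^3=2$. Let $A$ be the ring of twisted Laurent series in $y$ over $N$, with $y\omega=\omega y$ and $yx=\omega xy$. Put $t=y^3$ and $F=\Q((t))$. Then $A$ has degree $3$ over its centre $F(\omega)$, and carries a unitary involution $\s$ that fixes $x$ and $y$. There are no nil-orderings.

Suppose that $a\in S$ is positive at some ordering, and define $\tau$ as above. Since $\tau$ preserves the $y$-adic valuation, it induces an automorphism of order two of the residue field $N$. This automorphism fixes a root $z$ of $X^3-2$. The element $w=\frac12(z+\tau(z))$ is self-adjoint for the definite form $\beta_a$, so its reduced characteristic polynomial splits over $R$. But $w\equiv z$ modulo $y$, so this polynomial is congruent to $X^3-2$ modulo $t$. Its discriminant has constant term $-108$ and is therefore negative, a contradiction.
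\end{example}

\section{Existence of Reference Forms}\label{sec:main}

We need two known computations with trace forms, and include their proofs. The first is the argument of \cite[\S3.2]{AU4}. The second is a case of the product formula for the pairing studied in \cite{G1}, see \cite[\S3.3]{AU4}; for $h=\qf a_\s$ it goes back to \cite{LT} and \cite{Q}.

Let $\tr:A\to F$ be the trace of the left regular representation. If $A_R=M_m(\Delta)$ with $\Delta\in\{R,C,\HH\}$, then $\tr_R(x)$ is a positive multiple of $\sum_i\re x_{ii}$.

\begin{lemma}\label{lem:nil}
The subset $\Nil[A,\s]$ of $X_F$ is open and closed.
\end{lemma}

\begin{proof}
If $\s$ is unitary, it is defined by $d>_P0$. Otherwise $A_R=M_m(\Delta)$ with $\Delta=R$ or $\HH$, and over $R$ the quadratic form $\tr(x^2)$ is a positive multiple of $\sum_{i,j}\re(x_{ij}x_{ji})$. The terms with $i\neq j$ make up a hyperbolic form, so the signature at $P$ is $m$ if $\Delta=R$ and $-2m$ if $\Delta=\HH$. Now apply Section~\ref{sec:fields}(c).
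\end{proof}

For a hermitian space $(M,h)$ over $(A,\s)$ and $a\in S^\x$, define a quadratic form on the $F$-vector space $M$ by
\[q_{h,a}(x)=\tr\bigl(h(x,x)a^{-1}\bigr).\]
When $h=\qf a_\s$ we simply write $q_a$.

\begin{lemma}\label{lem:prod}
Let $P\in X_F\sm\Nil[A,\s]$. For every choice of $\iota$ and $\M$,
\[\sign_Pq_{h,a}=\kappa\cdot\sign_\iota^\M h\cdot\sign_\iota^\M\qf a_\s.\]
\end{lemma}

\begin{proof}
The right-hand side does not depend on $\M$, so we may use \eqref{eq:B}. Over $R$ we have $q_{h,a}(x)=\tr_R\bigl(x^*Bx(Ja)^{-1}\bigr)$. A substitution $x\mapsto gxg'$ with $g$ and $g'$ invertible replaces the hermitian matrices $B$ and $(Ja)^{-1}$ by arbitrary congruent ones. We make them diagonal, with entries $\lambda_i$ and $\mu_j$ in $\{-1,1\}$. The form becomes a positive multiple of $\sum_{i,j}\lambda_i\mu_j\,\overline{x_{ij}}\,x_{ij}$, whose signature is $\kappa\cdot\sign B\cdot\sign\bigl((Ja)^{-1}\bigr)$. Finally, $(Ja)^{-1}$ is congruent to $Ja$.
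\end{proof}

\begin{theorem}[{\cite[Theorem~6.4]{AU1}}]\label{thm:main}
There exist $a_1,\ldots,a_s\in S^\x$ with the following property. For every $P\in X_F\sm\Nil[A,\s]$ there is an index $i$ such that $\sign_\iota^\M\qf{a_i}_\s\neq0$ for all real closures $\iota$ at $P$ and all Morita equivalences $\M$.
\end{theorem}

\begin{proof}
For $a\in S^\x$ the set $U_a=\{P\in X_F\mid\sign_Pq_a\neq0\}$ is open. By Lemma~\ref{lem:prod}, whichever $\iota$ and $\M$ are chosen, an ordering $P\notin\Nil[A,\s]$ lies in $U_a$ if and only if $\sign_\iota^\M\qf a_\s\neq0$. By Theorem~\ref{thm:local} and Lemma~\ref{lem:nil}, the sets $U_a$ and $\Nil[A,\s]$ form an open cover of the compact space $X_F$. A finite subcover provides $a_1,\ldots,a_s$.
\end{proof}

\section{Continuity of $H$-Signatures}\label{sec:cont}

Let $H=(\qf{a_1}_\s,\ldots,\qf{a_s}_\s)$ be any tuple with the property in Theorem~\ref{thm:main}. The \emph{$H$-signature} of \cite[\S3.3]{AU1} is zero at nil-orderings. At any other ordering $P$ it is
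\[\sign_P^Hh=\delta\cdot\sign_\iota^\M h,\]
where $\delta$ is the sign of the first nonzero integer among the $\sign_\iota^\M\qf{a_i}_\s$.

\begin{theorem}[{\cite[Theorem~7.2]{AU1}}]
For every hermitian form $h$ over $(A,\s)$, the integer $\sign_P^Hh$ is independent of $\iota$ and $\M$, and is a locally constant function of $P\in X_F$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:nil} it suffices to consider $X_F\sm\Nil[A,\s]$. On this set the least index $i$ with $\sign_Pq_{a_i}\neq0$ is locally constant, and Lemma~\ref{lem:prod} gives
\[\sign_P^Hh=\frac{\sign_Pq_{h,a_i}}{\sqrt{\kappa\cdot\sign_Pq_{a_i}}}.\qedhere\]
\end{proof}

\section{The Knebusch Trace Formula}\label{sec:ktf}

Let $K/F$ be a finite field extension and let $(M,h)$ be a hermitian space over $(A\ox_FK,\s)$. Its transfer is the hermitian form $\Tr^*h=(\mathrm{id}_A\ox\Tr_{K/F})\circ h$ over $(A,\s)$. Let $P\in X_F$, with real closure $\iota:F\to R$. Each $F$-embedding $\chi:K\to R$ is a real closure of $K$ at an extension of $P$, and $(A\ox_FK)\ox_\chi R=A_R$. One Morita equivalence $\M$ therefore serves for $\iota$ and for all $\chi$, and an extension of $P$ is a nil-ordering exactly when $P$ is.

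The following proof uses Knebusch's decomposition \cite{K}, as does the proof in \cite{AU1}. Working in the single field $R$ removes the need to compare real closures.

\begin{theorem}[{\cite[Theorems~5.1 and~8.1]{AU1}}]
With $\chi$ running through the $F$-embeddings $K\to R$ and $Q$ through the orderings of $K$ that extend $P$,
\[\sign_\iota^\M(\Tr^*h)=\sum_\chi\sign_\chi^\M h
\qquad\text{and}\qquad
\sign_P^H(\Tr^*h)=\sum_Q\sign_Q^{H\ox K}h.\]
\end{theorem}

\begin{proof}
If $P$ is a nil-ordering, all terms vanish, so assume that it is not. The algebra $K_R$ is a product of one copy of $R$ for each $\chi$ and some copies of $C$, and its trace is the sum of the traces of these factors. The elements of $K_R$ are central in $A\ox_FK_R$ and fixed by the involution. Hence the primitive idempotents of $K_R$ split $(\Tr^*h)_R$ into an orthogonal sum. The summand belonging to $\chi$ is $h\ox_\chi R$. On a summand belonging to a copy of $C$, multiplication by $\sqrt{-1}$ in that copy is an $A_R$-linear isometry from the form to its negative, so the signature is zero. This proves the first formula.

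Since $(\qf{a_i}_\s\ox K)\ox_\chi R=\qf{a_i}_\s\ox R$ for all $i$ and $\chi$, the tuple $H\ox K$ has the same signatures at $(\chi,\M)$ as $H$ has at $(\iota,\M)$. It therefore determines the same sign $\delta$. Multiplying the first formula by $\delta$ and using Section~\ref{sec:fields}(b) gives the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AU1} V.~Astier and T.~Unger, \emph{Signatures of hermitian forms and the Knebusch trace formula}, Math. Ann. \textbf{358} (2014), 925--947; arXiv:1003.0956.

\bibitem{AU2} V.~Astier and T.~Unger, \emph{Positive cones on algebras with involution}, Adv. Math. \textbf{361} (2020), 106954; arXiv:1609.06601.

\bibitem{AU3} V.~Astier and T.~Unger, \emph{Signature maps from positive cones on algebras with involution}, arXiv:2505.22178.

\bibitem{AU4} V.~Astier and T.~Unger, \emph{Continuity of total signature maps for Azumaya algebras with involution}, arXiv:2511.15448.

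\bibitem{AU5} V.~Astier and T.~Unger, \emph{A Knebusch trace formula for Azumaya algebras with involution}, arXiv:2603.05364.

\bibitem{BP} E.~Bayer-Fluckiger and R.~Parimala, \emph{Classical groups and the Hasse principle}, Ann. of Math. (2) \textbf{147} (1998), 651--693.

\bibitem{BGT} K.J.~Becher, N.~Grenier-Boley and J.-P.~Tignol, \emph{Involutions and stable subalgebras}, J. Algebra \textbf{493} (2018), 381--409.

\bibitem{C} J.~Cimpri\v c, \emph{Formally real involutions on central simple algebras}, arXiv:0807.5017.

\bibitem{G1} N.~Garrel, \emph{Mixed Witt rings of algebras with involution}, arXiv:1903.07255.

\bibitem{G2} N.~Garrel, \emph{An Artin-Schreier-type theory for signatures of hermitian forms over involutions}, arXiv:2304.03598.

\bibitem{K} M.~Knebusch, \emph{On the uniqueness of real closures and the existence of real places}, Comment. Math. Helv. \textbf{47} (1972), 260--269.

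\bibitem{Knus} M.-A.~Knus, \emph{Quadratic and Hermitian Forms over Rings}, Grundlehren Math. Wiss. 294, Springer, 1991.

\bibitem{BOI} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The Book of Involutions}, Colloq. Publ. 44, Amer. Math. Soc., 1998.

\bibitem{Lam} T.Y.~Lam, \emph{Introduction to Quadratic Forms over Fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem{LT} D.W.~Lewis and J.-P.~Tignol, \emph{On the signature of an involution}, Arch. Math. \textbf{60} (1993), 128--135.

\bibitem{LU} D.W.~Lewis and T.~Unger, \emph{Hermitian Morita theory: a matrix approach}, Irish Math. Soc. Bull. \textbf{62} (2008), 37--41.

\bibitem{Q} A.~Qu\'eguiner, \emph{Signature des involutions de deuxi\`eme esp\`ece}, Arch. Math. \textbf{65} (1995), 408--412.

\bibitem{Sch} W.~Scharlau, \emph{Quadratic and Hermitian Forms}, Grundlehren Math. Wiss. 270, Springer, 1985.

\end{thebibliography}

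\end{document}
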